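\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title{A short proof of the monotonicity formula for free boundary surfaces
with respect to the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Volkmann's monotonicity identity for compact integer
rectifiable $2$-varifolds in $\R^n$ with square integrable mean curvature and
free boundary on the unit sphere. Two polynomial vector fields with opposite
normal components on the sphere lead to a formula for the Willmore energy that
involves a single radius. The monotonicity identity is the difference of two
instances of this formula. The existence and upper semicontinuity of the
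density and the Li-Yau type inequality also follow from it.
\end{abstract}

\section{Introduction}
The purpose of this note is to simplify the proof of Volkmann's monotonicity
identity \cite[Theorem 3.1]{V} for surfaces, and more generally varifolds, that
meet the unit sphere of $\R^n$ orthogonally. The model for this result is an
identity of Simon \cite{S}, extended to varifolds by Kuwert and Sch\"atzle
\cite{KS}. If $\mu$ is the area measure of a closed surface, $a\in\R^n$ and
$0<r<\rho$, it states that
\begin{equation}\label{Q}
g_a(\rho)-g_a(r)=\frac1\pi\int_{B_\rho(a)\setminus B_r(a)}Q_a\,d\mu,
\qquad
Q_a(x):=\left|\frac14\vec H+\frac{(x-a)^\perp}{|x-a|^2}\right|^2 .
\end{equation}
Here $g_a(r)$ is the area ratio of $B_r(a)$, corrected by two mean curvature
terms. To account for the free boundary, Volkmann adds a quantity
$\hat g_a(r)$ attached to a ball $\hat B_r(a)$ around the inverted point
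$\xi(a)=a/|a|^2$. He deduces an analogue of the Li-Yau inequality \cite{LY}
which contains earlier results of Oliveira and Soret (see
\cite[Proposition 3]{RV}) and of Fraser and Schoen \cite[Theorem 5.4]{FS}.
Wang, Xia and Zhang \cite{WXZ} have since extended the identity to capillary
surfaces. For Simon's identity with a general boundary term see \cite{S} and
Novaga and Pozzetta \cite{NP}.

The proof in \cite{V} uses a piecewise defined test field depending on two
radii. Its tangency is checked on three parts of the sphere, the first
variation is expanded over two partitions of $\R^n$ into three regions each,
and eighteen terms are regrouped into $g_a$ and $\hat g_a$. The computation is
then repeated for $a=0$, and a further limit removes a set of exceptional
radii. The half-space identity in \cite[Section 2]{WXZ} is proved by the same
two-radius scheme.

We start instead from two polynomial vector fields, whose weighted sum is
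tangent to the sphere for \emph{every} weight function. One choice of weight
gives, for $a\neq0$ and all $r>0$,
\begin{equation}\label{energy}
g_a(r)+\frac1\pi\int_{\R^n\setminus B_r(a)}Q_a\,d\mu
+\hat g_a(r)+\frac1\pi\int_{\R^n\setminus\hat B_r(a)}Q_{\xi(a)}\,d\mu
=\frac{\mathcal W(\mu)}{2\pi},
\end{equation}
where $\mathcal W$ is the Willmore energy. The first variation consists of four
integrals, one for each term on the left, so no regrouping is needed. There are
no exceptional radii, and the same fields serve for $a=0$. Since the constant
in \eqref{energy} is explicit, the Li-Yau type inequality requires no limit at
infinity.

The theorems below are Volkmann's, and the geometric ideas are also not ours.
Truncating $(x-a)/|x-a|^2$ and completing the square are due to Simon \cite{S}.
Reflected test fields are used by Gr\"uter and Jost \cite{GJ}. The correct
reflection for the ball was found by Volkmann, whose test field is the
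difference of ours at two radii; for $|a|=1$ the untruncated field already
occurs in Brendle's work \cite{Bre}. Our contribution is the factorization into
weights and polynomial fields, and the one-radius argument based on it. No
other monotonicity formula is used.

Section \ref{setting} fixes the hypotheses and notation. Section
\ref{monotonicity} contains the proof of the identity (Theorem \ref{main}) and
its consequences for the density (Theorem \ref{density}). In Section
\ref{applications} we recover the Li-Yau type inequality.

\section{The setting}\label{setting}
Our hypotheses are those of \cite[Section 2]{V}. Balls are open, and
$B=B_1(0)$. Let $\mu$ be an integer rectifiable $2$-varifold in $\R^n$ whose
support $\Sigma$ is compact and meets $\partial B$, with $\mu(\partial B)=0$,
and let $\vec H\in L^2(\mu;\R^n)$. Write $P_x$ for the orthogonal projection
onto the approximate tangent plane $T_x\mu$, and $v^\perp=v-P_xv$. For a $C^1$
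vector field $X$ put
\[
LX:={\rm div}_\Sigma X+\vec H\cdot X .
\]
We assume that $\mu$ is a \emph{free boundary varifold} with mean curvature
$\vec H$, that is,
\begin{equation}\label{free}
\int LX\,d\mu=0\qquad\text{whenever $X\in C^1(\R^n,\R^n)$ and $X\cdot x=0$ on
$\partial B$.}
\end{equation}
As $\Sigma$ is compact, it makes no difference whether $X$ is required to have
compact support. For $c\in\R^n$ and a $C^1$ function $u$ we have
\begin{equation}\label{rules}
L(x-c)=2+\vec H\cdot(x-c),\qquad L(uX)=u\,LX+P_x(Du)\cdot X .
\end{equation}

The first variation of $\mu$ is bounded \cite{GJ}, so that
$\int LX\,d\mu=\int X\cdot\eta\,d\sigma$ for all $C^1$ fields $X$, with a Radon
measure $\sigma$ on $\partial B$ and a unit vector field $\eta$. For a smooth
surface these are the length measure of the boundary and the outward conormal.
They enter below only through the number
\[
\int x\cdot\eta\,d\sigma=\int Lx\,d\mu=\int(2+\vec H\cdot x)\,d\mu .
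\]
The \emph{Willmore energy} of $\mu$ is
\[
\mathcal W(\mu):=\frac14\int|\vec H|^2\,d\mu+\int x\cdot\eta\,d\sigma .
\]

As in \cite{KS,V}, we use Brakke's orthogonality theorem
\cite[Section 5.8]{Bra}: the generalized mean curvature of an integer
rectifiable varifold of locally bounded first variation satisfies
$\vec H(x)\perp T_x\mu$ for $\mu$-a.e.\ $x$. For smooth surfaces this holds by
definition.

\section{The monotonicity formula}\label{monotonicity}
Let $Q_a$ be as in \eqref{Q}. The following statement is \cite[Theorem 3.1]{V}.

\begin{theorem}[monotonicity identity]\label{main}
For $a\in\R^n$ and $r>0$ let
\[
g_a(r):=\frac{\mu(B_r(a))}{\pi r^2}
+\frac1{16\pi}\int_{B_r(a)}|\vec H|^2\,d\mu
+\frac1{2\pi r^2}\int_{B_r(a)}\vec H\cdot(x-a)\,d\mu .
\]
If $a\neq0$, write $b=\xi(a)=a/|a|^2$, $s=r/|a|$, $\hat B_r(a)=B_s(b)$, and let
\begin{align*}
\hat g_a(r):={}&g_b(s)
-\frac1{\pi s^2}\int_{\hat B_r(a)}\big(|x-b|^2+P_x(x-b)\cdot x\big)\,d\mu\\
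&-\frac1{2\pi s^2}\int_{\hat B_r(a)}|x-b|^2\,\vec H\cdot x\,d\mu
+\frac1{2\pi}\int_{\hat B_r(a)}\vec H\cdot x\,d\mu
+\frac{\mu(\hat B_r(a))}{\pi}.
\end{align*}
At the origin let
$\hat g_0(r):=-\frac1{2\pi}\min(r^{-2},1)\int x\cdot\eta\,d\sigma$.
Then for all $a\in\R^n$ and $0<r<\rho<\infty$
\begin{equation}\label{identity}
(g_a+\hat g_a)(\rho)-(g_a+\hat g_a)(r)
=\frac1\pi\int_{B_\rho(a)\setminus B_r(a)}Q_a\,d\mu
+\frac1\pi\int_{\hat B_\rho(a)\setminus\hat B_r(a)}Q_{\xi(a)}\,d\mu,
\end{equation}
the last integral being omitted if $a=0$. In particular, $g_a+\hat g_a$ is
non-decreasing.
\end{theorem}

The fields used in the proof come from clearing denominators in
$\frac{x-a}{|x-a|^2}$ and $\frac{x-b}{|x-b|^2}-x$. These are the two parts of
the field that Volkmann obtains from the Neumann Green's function of the disk.

\begin{proof}
\emph{Step 1: the first variation.} Fix $a\in\R^n$ and $r>0$, and set
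\[
p=|x-a|^2,\qquad q=1-2a\cdot x+|a|^2|x|^2,\qquad
Y=x-a,\qquad Z=|a|^2x-a-qx .
\]
On $\partial B$ we have $p=q$ and $Y\cdot x=1-a\cdot x=-Z\cdot x$. Hence
\eqref{free} applies to
\[
X=f(p)\,Y+f(q)\,Z\qquad\text{for every }f\in C^1(\R).
\]
Take for $f(t)$ the mean value over $[t,t+\varepsilon]$ of the bounded
Lipschitz function $1/\max(\,\cdot\,,r^2)$, so that $f'$ is its forward
difference quotient. As $\varepsilon\downarrow0$, the pair $(f(t),f'(t))$ stays
uniformly bounded and tends to $(r^{-2},0)$ if $t<r^2$, and to
$(t^{-1},-t^{-2})$ if $t\ge r^2$. By \eqref{rules} and dominated convergence,
\begin{equation}\label{four}
\underbrace{\int_{\{p<r^2\}}L\frac Y{r^2}\,d\mu
+\int_{\{p\ge r^2\}}L\frac Yp\,d\mu}_{=:I}
\;+\;
\underbrace{\int_{\{q<r^2\}}L\frac Z{r^2}\,d\mu
+\int_{\{q\ge r^2\}}L\frac Zq\,d\mu}_{=:J}=0 .
\end{equation}

\emph{Step 2: the four integrals.} Let $c\in\R^n$ and $R>0$. By \eqref{rules},
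the definition of $g_c$, and $\vec H\perp T_x\mu$,
\begin{equation}\label{inout}
\begin{gathered}
\int_{B_R(c)}L\frac{x-c}{R^2}\,d\mu
=2\pi g_c(R)-\frac18\int_{B_R(c)}|\vec H|^2\,d\mu,\\
L\frac{x-c}{|x-c|^2}
=\frac{2|(x-c)^\perp|^2}{|x-c|^4}+\frac{\vec H\cdot(x-c)}{|x-c|^2}
=2Q_c-\frac18|\vec H|^2\qquad\text{$\mu$-a.e.}
\end{gathered}
\end{equation}
With $(c,R)=(a,r)$ this gives
\[
I=2\pi g_a(r)+2\int_{\R^n\setminus B_r(a)}Q_a\,d\mu
-\frac18\int|\vec H|^2\,d\mu .
\]
If $a\neq0$, then $q=|a|^2|x-b|^2$. Thus $\{q<r^2\}=B_s(b)$ and
\[
\frac Z{r^2}=\frac{x-b}{s^2}+U-x,\qquad
\frac Zq=\frac{x-b}{|x-b|^2}-x,\qquad\text{where }
U:=\Big(1-\frac{|x-b|^2}{s^2}\Big)x .
\]
By \eqref{rules},
\[
LU=\Big(1-\frac{|x-b|^2}{s^2}\Big)(2+\vec H\cdot x)
-\frac2{s^2}P_x(x-b)\cdot x,
\]
so the definition of $\hat g_a$ reads
$2\pi\hat g_a(r)=2\pi g_b(s)+\int_{B_s(b)}LU\,d\mu$. Therefore \eqref{inout}
with $(c,R)=(b,s)$ gives
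\[
J=2\pi\hat g_a(r)+2\int_{\R^n\setminus\hat B_r(a)}Q_b\,d\mu
-\frac18\int|\vec H|^2\,d\mu-\int Lx\,d\mu,
\]
and $I+J=0$ is \eqref{energy}. If $a=0$, then $q=1$ and $Z=-x$, so
$J=2\pi\hat g_0(r)$ and
\begin{equation}\label{energy0}
g_0(r)+\frac1\pi\int_{\R^n\setminus B_r(0)}Q_0\,d\mu+\hat g_0(r)
=\frac1{16\pi}\int|\vec H|^2\,d\mu .
\end{equation}
All terms in \eqref{energy} and \eqref{energy0} are finite, and the right hand
sides do not depend on $r$. Subtracting the formulas for $r$ and $\rho$ yields
\eqref{identity}.
\end{proof}

\begin{rmk}
Integer multiplicity was used only to ensure $\vec H\perp T_x\mu$, and it
cannot simply be dropped. The flat unit disk with multiplicity $e^{|x|^2/2}$
satisfies \eqref{free} with $\vec H=x$. For $a=0$ and $r<\rho\le1$ the two
sides of \eqref{identity} then differ by $e^{\rho^2/2}-e^{r^2/2}$.
\end{rmk}

We next derive from \eqref{energy} and \eqref{energy0} the area bound, the
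integral identity and the semicontinuity statement of \cite[Theorem 3.4]{V}.
Put $d:=\sup_\Sigma|x|$ and $\hat Q_a:=Q_{\xi(a)}$ for $a\ne0$. At the origin
put $\hat Q_0:=\frac1{16}|\vec H|^2$ and $\hat B_r(0):=\emptyset$.

\begin{theorem}\label{density}
The ratios
\[
D_a(r):=\frac{\mu(B_r(a))+|a|^2\mu(\hat B_r(a))}{\pi r^2}
\]
are bounded by a constant depending only on $d$, $\mu(\R^n)$ and
$\|\vec H\|_{L^2}$. For every $a\in\R^n$ the limit
$\widetilde\theta^2(\mu,a):=\lim_{r\downarrow0}D_a(r)$ exists and satisfies
\begin{equation}\label{integral}
\widetilde\theta^2(\mu,a)+\frac1\pi\int(Q_a+\hat Q_a)\,d\mu
=\frac{\mathcal W(\mu)}{2\pi}.
\end{equation}
The function $\widetilde\theta^2(\mu,\cdot)$ is upper semicontinuous on $\R^n$.
\end{theorem}

\begin{proof}
Let $G=g_a+\hat g_a$ if $a\neq0$ and $G=g_0$ if $a=0$, and let $m(r)$ be the
integral of $1+|\vec H|^2$ over $B_r(a)\cup\hat B_r(a)$. Then
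\begin{equation}\label{error}
|G-D_a|\le C(d)\big(\sqrt{mD_a}+m\big).
\end{equation}
Indeed, the terms containing $\vec H\cdot(x-a)$, $\vec H\cdot(x-b)$ or
$P_x(x-b)\cdot x$ are bounded by $C(d)\sqrt{mD_a}$ by the Cauchy-Schwarz
inequality, and the others have integrands bounded by $C(d)(1+|\vec H|^2)$.
By \eqref{energy} and \eqref{energy0},
\[
G\le\frac1{8\pi}\int|\vec H|^2\,d\mu+\frac1{2\pi}\int(2+d\,|\vec H|)\,d\mu,
\]
so \eqref{error} gives the bound on $D_a$. As $\mu$ has no atoms, $m(r)\to0$
and hence $G(r)-D_a(r)\to0$ as $r\downarrow0$. Monotone convergence in
\eqref{energy} and \eqref{energy0} now shows that the limit exists and
satisfies \eqref{integral}.

Finally, if $a_j\to a$, then $Q_{a_j}+\hat Q_{a_j}\to Q_a+\hat Q_a$ $\mu$-a.e.
For $a=0$ this is because $|\xi(y)|\to\infty$ as $y\to0$. Upper semicontinuity
follows from \eqref{integral} and Fatou's lemma.
\end{proof}

\section{Applications}\label{applications}
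For completeness we deduce the Li-Yau type inequality \cite[Theorem 4.1]{V}.
The equality case is treated along the lines of \cite[Proposition 4.3]{V}. Let
$F:M\to\R^n$ be a smooth immersion of a compact surface with
$F^{-1}(\partial B)=\partial M\neq\emptyset$, whose outward conormal is
$\eta=\pm F$ along $\partial M$. Using the induced metric, set
\[
\mathcal W(F):=\frac14\int_M|\vec H_F|^2\,d\mathcal H^2
+\int_{\partial M}F\cdot\eta\,d\mathcal H^1 .
\]

\begin{theorem}\label{LiYau}
For every $a\in\R^n$ we have
\[
2\pi\,\#F^{-1}(\{a,\xi(a)\})\le\mathcal W(F),
\]
with $\xi(a)$ omitted if $a=0$. Thus $\mathcal W(F)\ge2\pi$, and $F$ is an
embedding if $\mathcal W(F)<4\pi$. If $\mathcal W(F)=2\pi$, then $F(M)$ is a
round spherical cap or a flat unit disk.
\end{theorem}

\begin{proof}
By the divergence theorem, the image varifold $\mu$ satisfies \eqref{free} with
$\vec H(x)$ the average of $\vec H_F$ over $F^{-1}(x)$, and
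$\int Lx\,d\mu=\int_{\partial M}F\cdot\eta\,d\mathcal H^1$. Hence
$\mathcal W(\mu)\le\mathcal W(F)$. An interior preimage of a point contributes
$1$ to the density of $\mu$ there. A boundary preimage contributes $\frac12$,
but is counted twice in $\widetilde\theta^2$, since $\hat B_r(a)=B_r(a)$ for
$a\in\partial B$. So $\widetilde\theta^2(\mu,a)=\#F^{-1}(\{a,\xi(a)\})$, and
the inequality follows from \eqref{integral}.

Suppose that $\mathcal W(F)=2\pi$. Then $F$ is an embedding, and by
\eqref{integral} and continuity $Q_a(x)=0$ for all distinct
$a,x\in\Sigma=F(M)$. Fixing $x$, we obtain
\[
(a-x)^\perp=\tfrac14|a-x|^2\vec H(x)\qquad\text{for all }a\in\Sigma .
\]
The solution set $S$ of this equation in $a$ is the plane $x+T_x\Sigma$ if
$\vec H(x)=0$, and a round $2$-sphere in $x+(T_x\Sigma\oplus\R\vec H(x))$
otherwise. Thus $\Sigma$ is a compact domain in $S$, and its non-empty boundary
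must be the whole circle $S\cap\partial B$. It is therefore a spherical cap or
a flat disk. In the flat case the conormal is radial, so $0\in S$ and the disk
has radius $1$.
\end{proof}

\end{document}
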